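# A nonlinear Stroock theorem: comparison and $W^{1,2}_p$ regularity for Bellman equations with continuous Lévy characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bion-Nadal built convex dynamic procedures from nondegenerate jump diffusions with continuous coefficients. She proved that their value functions are continuous, and are the unique viscosity solutions of a nonlocal Bellman equation, *assuming* a comparison principle. We prove that principle for locally uniformly elliptic equations with an arbitrary modulus of continuity, and we show that the solution lies in $W^{1,2}_{p,\mathrm{loc}}$ for all $p<\infty$. The Lévy measures need no dominating measure, no Lipschitz parametrisation, and no uniform integrability at the origin. The nonlocal term may therefore be of order two and arbitrarily large. Without uniform ellipticity comparison can fail, but her value function is still the minimal supersolution.

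## 1. Introduction

### 1.1 The problem

Let $S=(0,T)\times\mathbb R^d$ and $z=(t,x)$. For $z\in\bar S$, let $\Gamma(z)$ be a nonempty set of quadruples $\gamma=(a,b,\mu,c)$. Here $a\ge0$ is a symmetric matrix, $b\in\mathbb R^d$, $\mu$ is a Lévy measure, and $c\in\mathbb R$ is a cost. Put
$$L^\gamma\phi(x)=\operatorname{tr}(aD^2\phi)+b\cdot D\phi+\int\big[\phi(x+y)-\phi(x)-1_{|y|\le1}\,y\cdot D\phi(x)\big]\mu(dy).$$
We study the equation
$$u_t+Hu=0\ \text{ in }S,\qquad Hu(t,x)=\sup_{\gamma\in\Gamma(t,x)}\big(L^\gamma u(t,\cdot)(x)-c\big).\tag{1.1}$$

A *subsolution* is a bounded upper semicontinuous $u$ such that $\psi_t+H\psi\ge0$ at every global maximum of $u-\psi$ over $S$, for all $\psi\in C_b^{1,2}(S)$. Supersolutions are defined symmetrically, and a viscosity solution is both. Omitting $t=0$ loses nothing, since $\Gamma$ can be extended constantly to negative times.

A *control* from $(t,x)$ is a semimartingale $X$ on $[t,T]$ with $X_t=x$, together with a predictable process $\gamma_s$. We require that $\gamma_s\in\Gamma(s,X_s)$ a.e. and that $X$ has differential characteristics $(b_s,2a_s,\mu_s)$. Its *payoff* is $J=E[h(X_T)-\int_t^Tc_s\,ds]$.

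### 1.2 Previous results

Bion-Nadal [BN] uses the selections of $\Gamma$ that satisfy the hypotheses of Stroock's uniqueness theorem [St]:

- the diffusion matrix is bounded, continuous and positive definite;
- the drift is bounded and continuous;
- $\int_\Delta\frac{|y|^2}{1+|y|^2}\mu(z,dy)$ is bounded and continuous in $z$ for every Borel set $\Delta$.

Her value function $\tilde h$ is the supremum of $J$ over controls that switch among finitely many such selections at finitely many fixed times. Under convexity and semicontinuity assumptions, she proves that $\tilde h$ is a lower semicontinuous supersolution and that its upper envelope is a subsolution [BN, Theorems 8.3, 9.2, 9.4]. Her final Theorem 9.5 gives continuity and uniqueness if (1.1) is assumed to satisfy a comparison principle.

The strongest related results I know are the following.

- **State-independent $\Gamma$.** Neufeld and Nutz [NN] prove comparison under a moment bound and the small-jump condition
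$$\lim_{r\to0}\ \sup_\gamma\int_{|y|\le r}|y|^2\mu(dy)=0.\tag{SJ}$$
Existence without (SJ) is in [DKN, Ku].
- **Lipschitz coefficients.** Comparison holds for operators in Lévy–Itô form with Lipschitz coefficients [BI, Ho, Sap]. Criens and Niemann [CN] prove continuity of the value function under local Lipschitz and domination conditions, and uniqueness under global Lipschitz conditions. Guillen, Mou and Święch [GMS] assume (SJ) and Lipschitz continuity of the measures in a transport distance. These results allow degenerate diffusion.
- **Nondegenerate diffusion.** Mou [Mo] and Mou and Zhang [MZ] prove $C^\alpha$, $C^{1,\alpha}$ and Schauder estimates, following work of Mikulevičius and Pragarauskas. Their kernels are dominated by one Lévy measure, so the nonlocal term is of lower order. The Schauder theory needs Hölder coefficients.
- **No jumps.** For $\mu=0$, the Sobolev theory with continuous coefficients is classical [Ca, CKS, DKL]. The recent papers [PCP, CPP] identify value functions as extremal solutions without assuming comparison. They treat only local operators.

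### 1.3 New results

Let $\varrho(z,z')=\max(|t-t'|^{1/2},|x-x'|)$. Its open balls are denoted $Q_r(z)$, and $Q_r=Q_r(0)$. Put $\|\gamma\|=\operatorname{tr}a+|b|+\int1\wedge|y|^2\,d\mu$ and
$$\mathsf d_r(\gamma,\gamma')=|a-a'|+\sup\Big\{\Big|\int\phi\,d\mu-\int\phi\,d\mu'\Big|:\ \phi\in C^1_c(B_r),\ \phi(0)=0,\ |D\phi(y)|\le|y|\Big\}.$$
We use four hypotheses. In (A1) and (A3), $D$ is an arbitrary compact subset of $\bar S$, and $\lambda,\Lambda,\omega$ may depend on $D$.

**(A1)** The costs are uniformly bounded. There are $\lambda,\Lambda>0$ with $a\ge\lambda I$ and $\|\gamma\|\le\Lambda$ on $\Gamma(D)$. Also $\sup_{\Gamma(D)}\mu(|y|>R)\to0$ as $R\to\infty$.

**(A2)** $H\phi$ is continuous on $\bar S$ for every $\phi\in C_b^2(\mathbb R^d)$.

**(A3)** There is a function $\omega$ with $\omega(0+)=0$ such that, whenever $z,z'\in D$, $\varrho(z,z')\le r\le 1$ and $\gamma\in\Gamma(z)$, some $\gamma'\in\Gamma(z')$ has $\mathsf d_r(\gamma,\gamma')\le\omega(r)$.

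**(A4)** (Non-explosion.) For all $x_0$ and $\varepsilon>0$ there is $0\le\chi\in C_b^2$ with $\chi(x_0)\le\varepsilon$, with $\chi\ge1$ outside some ball, and with $L^\gamma\chi(x)\le\varepsilon$ for all $(t,x)$ and $\gamma\in\Gamma(t,x)$.

A *continuous feedback* is a Borel selection $\theta$ of $\Gamma$ such that its cost $c^\theta$ and the functions $L^\theta\phi$, $\phi\in C^2_b$, are continuous. A family $\Theta$ of continuous feedbacks is *sufficient* if:

- $H\phi=\sup_\Theta(L^\theta\phi-c^\theta)$ for all $\phi\in C_b^2$;
- $\sum\zeta_i\theta_i\in\Theta$ for all $\theta_i\in\Theta$ and every finite continuous partition of unity $(\zeta_i)$;
- for each $\theta\in\Theta$ and each starting point there is a control with $\gamma_s=\theta(s,X_{s-})$.

**Theorem A.** *Assume (A1)–(A4).*

*(a) If $u$ is a subsolution and $v$ a supersolution, both semicontinuous on $(0,T]\times\mathbb R^d$, and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$.*

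*(b) For each $h\in C_b(\mathbb R^d)$ there is exactly one bounded continuous viscosity solution $V$ with $V(T,\cdot)=h$. It solves (1.1) a.e. and lies in $W^{1,2}_{p,\rm loc}(S)$ for all $p<\infty$, with bounds that depend on $h$ only through $\|h\|_\infty$. In particular $V(t,\cdot)\in C^{1,\alpha}_{\rm loc}$ for all $t<T$ and $\alpha<1$.*

*(c) Every control from $z\in S$ has payoff at most $V(z)$. If $\Theta$ is a sufficient family, then $V(z)$ is the supremum of the payoffs of its feedback controls.*

The main ingredient is the following estimate.

**Theorem B.** *Let $p>d+1$, and let $D\subset S$ and $D'\subset\operatorname{int}D$ be compact. Suppose that on $D$ we have $a\ge\lambda I$, $\|\gamma\|\le\Lambda$ and $|\inf_{\Gamma(z)}c|\le\Lambda$. Suppose also that (A3) holds on $D$ with a choice of $\gamma'$ satisfying $|c-c'|\le\Lambda$. If $u\in C_b(S)\cap W^{1,2}_{p,\rm loc}(S)$ and $|u_t+Hu|\le f$ a.e. in $D$, then*
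$$\|u_t\|_{L^p(D')}+\|D^2u\|_{L^p(D')}\le C\big(\|f\|_{L^p(D)}+\|u\|_\infty+1\big),$$
*where $C=C(d,p,\lambda,\Lambda,\omega,D,D')$.*

**Corollary C.** *Consider the setting of [BN, Theorem 9.2], with $\Gamma$ locally bounded, $h\in C_b$, and a bounded cost that is continuous along each of her selections.*

*(i) With no further assumption, $\tilde h$ is the smallest supersolution $v$ with $v(T,\cdot)\ge h$.*

*(ii) Under (A1)–(A4), $\tilde h=V$. Thus $\tilde h$ is continuous and is the unique bounded viscosity solution. Even if $h$ is only bounded and lower semicontinuous, $\tilde h$ lies in $W^{1,2}_{p,\rm loc}(S)$ for all $p<\infty$ and solves (1.1).*

The normalisation $0\in\Gamma(z)$, mentioned in [BN, §4.1], plays no role in her proofs and is not imposed here.

### 1.4 Scope

Condition (A4) holds if $\|\gamma\|$ is globally bounded and (A1) holds (see §7). Condition (A3) holds in each of the following cases, understood locally in $z$. In cases 2 and 3, $\Gamma(z)=\{\gamma_\alpha(z)\}_\alpha$ and the $a_\alpha$ are equicontinuous.

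1. (SJ) holds, and the set of matrices $a$ occurring in $\Gamma(z)$ is Hausdorff continuous in $z$. Use $|\phi(y)|\le|y|^2/2$.
2. $\mu_\alpha(z,dy)=k_\alpha(z,y)\nu_\alpha(dy)$, where $\sup_\alpha\int1\wedge|y|^2d\nu_\alpha<\infty$ and the functions $k_\alpha(\cdot,y)$ are equicontinuous. Use the same bound.
3. $\mu_\alpha(z)$ is the image of $\nu_\alpha$ under $j_\alpha(z,\cdot)$, where the maps $z\mapsto j_\alpha(z,\cdot)\in L^2(\nu_\alpha)$ are uniformly bounded and equicontinuous. Use $|\phi(y)-\phi(y')|\le(|y|+|y'|)|y-y'|$ and Cauchy–Schwarz.

For example, consider [CN, Condition 3.1]: a compact parameter set, convex values, and bounded, tight, weakly continuous characteristics. Suppose the diffusion matrices are positive definite. Dini's theorem puts us in case 1. Partition-of-unity combinations of the constant-parameter selections form a sufficient family, by the existence theorem [JS, IX.2.31]. Theorem A then gives the Feller property and uniqueness without the Lipschitz and domination conditions of [CN].

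Case 2 includes equations that violate (SJ), such as
$$u_t+\Delta u+\kappa(t,x)\sup_{0<|e|\le1}\frac{u(t,x+e)+u(t,x-e)-2u(t,x)}{|e|^2}=0,$$
for any bounded continuous $\kappa\ge0$. Here the nonlocal term is not a small perturbation of $\Delta$ at any scale.

We treat bounded data only. We do not recover the degenerate Lipschitz results, and §7 shows that ellipticity cannot simply be dropped from Theorem A.

**Method.** We prove second-order estimates for the whole scale-invariant class of elliptic Lévy operators with bounded second moments. The tails of these operators are not negligible, so all estimates carry the critical weight $1+|x|^2$. The plan follows Caffarelli [Ca, CC]. We adapt sliding paraboloids [Sav], Lin's estimate [Li], and the second-difference argument in [CC, Chapter 6]. Bounding jump terms by a maximal function goes back to Bony, and the absorption argument in §4 is L. Simon's. Existence is obtained by sup-convolving the Hamiltonian, which preserves (A3).

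## 2. Preliminaries

Throughout,
$$q=d+1,\qquad\langle x\rangle^2=1+|x|^2,\qquad Gu=|u_t|+|D^2u|,$$
$$\delta u(x,y)=u(x+y)-u(x)-y\cdot Du(x).$$
We use $\langle x+y\rangle^2\le2\langle x\rangle^2\langle y\rangle^2$ freely. The mean of $g$ over $Q$ is $(g)_Q$, and $\mathbf M$ is the centred maximal operator over the cylinders $Q_r$. Fix a smooth $\xi:\mathbb R^d\to[0,1]$ that vanishes on $B_{1/2}$ and equals $1$ outside $B_{3/4}$. Put $\eta(z)=1-e^{-|z|^2}$.

Let $\mathbf N_ru(x)=\sup_{0<|y|\le r}|Du(x+y)-Du(x)|/|y|$. Then $|D^2u|\le\mathbf N_ru$ a.e., and $|\delta u(x,y)|\le|y|^2\mathbf N_ru(x)$ for $|y|\le r$. Morrey's inequality with exponent $d+\frac12$ and the maximal theorem give
$$\|\mathbf N_ru\|_{L^p(B_R)}\le C(d,p)\|D^2u\|_{L^p(B_{R+r})},\qquad q\le p<\infty,\quad 0<r,R\le\infty.\tag{2.1}$$
Since $q>(d+2)/2$, the parabolic Sobolev–Poincaré inequality gives
$$\inf_\ell\ \sup_{Q_R}|u-\ell|\le CR^2\big((Gu)^q\big)_{Q_R}^{1/q},\tag{2.2}$$
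where $\ell$ ranges over affine functions of $x$.

Splitting the jumps into $|y|\le1$, $1<|y|\le R$ and $|y|>R$ gives two facts under the bounds in (A1).

- If $u\in C_b\cap W^{1,2}_{p,\rm loc}$ with $p\ge q$, then $Hu$ is defined a.e. By (2.1), $Hu_n\to Hu$ in $L^p_{\rm loc}$ for the mollifications $u_n$ of $u$.
- If $\psi\in C_b^{1,2}$, the functions $L^\gamma\psi$, $\gamma\in\Gamma(D)$, are uniformly bounded and locally equicontinuous.

The second fact, with (A2) applied to translates of $\psi(t,\cdot)$, shows that
$$(z',z)\mapsto\sup_{\gamma\in\Gamma(z')}\big(L^\gamma\psi(z)-c\big)\quad\text{is jointly continuous.}\tag{2.3}$$

**Lemma 2.1.** *Let $H$ be finite on test functions, with $(a,b,\mu)$ as in (A1).*

*(i) Let $u$ be a subsolution, $\psi\in C_b^{1,2}$ and $D=[t_1,t_2]\times\bar B_R(x_0)\subset S$. Suppose $\psi_t+H\psi<0$ on $D$, and $u\le\psi$ on $([t_1,T)\times\mathbb R^d)\setminus D$. Then $u\le\psi$ for $t_1<t<T$. The symmetric statement holds for supersolutions.*

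*(ii) Let $u_n$ be uniformly bounded viscosity solutions for Hamiltonians $H_n$, and let $u_n\to u$ locally uniformly in $S$. Suppose that for every $\psi\in C_b^{1,2}$, $H\psi$ is continuous and $H_n\psi\to H\psi$ locally uniformly. Then $u$ is a viscosity solution for $H$.*

*(iii) A viscosity solution in $W^{1,2}_{q,\rm loc}$ solves the equation a.e.*

*Proof.* (i) Fix $t'>t_1$. Add to $\psi$ a smooth nonincreasing function of $t$ that equals $\|u-\psi\|_\infty$ for $t\le t_1$ and vanishes for $t\ge t'$. If $u$ minus this new test function had a positive supremum, it would be attained in $D$. That contradicts the subsolution property.

(ii) Let $u-\psi$ have a global maximum at $z_0$. Add to $\psi$ the function
$$\varepsilon\eta(z-z_0)+B\xi((x-x_0)/R)+B\xi_1(t).$$
Here $B$ is large, and $\xi_1\ge0$ is smooth, vanishes near $t_0$, and equals $1$ near $0$ and $T$. Then $u_n$ minus the new test function has global maxima converging to $z_0$. Let $n\to\infty$, then $R\to\infty$ (using tightness of the jumps), then $\varepsilon\to0$. Minima are treated in the same way.

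(iii) At a.e. $z_0$, $u$ has a second-order Taylor expansion with error $o(\varrho(z,z_0)^2)$. This follows by applying (2.2) on dyadic scales, at an $L^q$-Lebesgue point of $(u_t,D^2u)$, to $u$ minus a polynomial. Hence there is a $C^{1,2}$ function $\psi^0\ge u$ near $z_0$ with the same expansion [FS, Lemma V.4.1].

Given $\varepsilon>0$, choose $r<1$ small enough that $(\psi^0-u)(t_0,x_0+y)\le\varepsilon|y|^2$ for $|y|\le r$. Choose $\psi^1\in C_b^\infty$ with $u\le\psi^1\le\|u\|_\infty+1$, and with $\psi^1\le u+\varepsilon r^2$ on $\{t_0\}\times \bar B_R(x_0)$. Glue $\psi^0$ on $Q_{r/2}(z_0)$ to $\psi^1$ outside $Q_r(z_0)$ by a cutoff. The resulting $\psi$ touches $u$ from above at $z_0$, and
$$0\le(\psi-u)(t_0,x_0+y)\le4\varepsilon(1\wedge|y|^2)+C1_{|y|>R}.$$
So $H\psi(z_0)\to Hu(z_0)$ as $\varepsilon\to0$ and $R\to\infty$, and $(u_t+Hu)(z_0)\ge0$. The reverse inequality is symmetric. ∎

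The next lemma uses Nisio's scheme (compare [DKN]) and the Barles–Souganidis convergence argument.

**Lemma 2.2.** *Let $L_\alpha$ be constant-coefficient Lévy operators satisfying the bounds in (A1) uniformly in $\alpha$. Let $g_\alpha\in C_b^2(\mathbb R^{1+d})$ have first and second derivatives bounded uniformly in $\alpha$, and suppose $\sup_\alpha g_\alpha$ is bounded. For $\phi\in C_b^\infty$, the problem*
$$v_t+\sup_\alpha(L_\alpha v+g_\alpha)=0\ \text{ for } t_0<t<t_1,\qquad v(t_1,\cdot)=\phi,$$
*has a solution, in both the viscosity and the a.e. sense, with $v_t,Dv,D^2v$ bounded and*
$$\|v\|_\infty\le\|\phi\|_\infty+(t_1-t_0)\|\sup\nolimits_\alpha g_\alpha\|_\infty.$$

*Proof.* Let $P_s^\alpha$ be the convolution semigroup of $L_\alpha$, and let $k=(t_1-t_0)/n$. Define
$$v^0=\phi,\qquad v^{j+1}=\sup_\alpha\big(P_k^\alpha v^j+kg_\alpha(t_1-jk,\cdot)\big).$$
These functions satisfy the asserted supremum bound. Averages of translates and suprema do not increase Lipschitz or semiconvexity constants. So the $v^j$ are uniformly Lipschitz and uniformly semiconvex. Moreover
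$$\|v^1-v^0\|_\infty\le Ck,\qquad\|v^{j+2}-v^{j+1}\|_\infty\le\|v^{j+1}-v^j\|_\infty+Ck^2,$$
so $\|v^{j+1}-v^j\|_\infty\le Ck$ for all $j$. Place $v^j$ at time $t_1-jk$ and interpolate linearly. A subsequence converges locally uniformly to a Lipschitz function $v$ that is semiconvex in $x$.

Suppose $v-\psi$ has a global maximum at an interior point $z_0$, and modify $\psi$ as in Lemma 2.1(ii). At maximum points $(t_k,x_k)\to z_0$ for the scheme, monotonicity gives
$$\psi(t_k,x_k)\le\sup_\alpha\big[P_k^\alpha\psi(t_k+k,\cdot)(x_k)+kg_\alpha(t_k+k,x_k)\big].$$
We have $P^\alpha_k-I=\int_0^kP_s^\alpha L_\alpha\,ds$. The functions $L_\alpha\psi$ are uniformly bounded and locally equicontinuous, and $P_s^\alpha$ concentrates at the origin uniformly in $\alpha$ as $s\to0$. Dividing by $k$ therefore gives the subsolution inequality. The supersolution inequality is symmetric.

It remains to bound $D^2v$ from above. Fix one $\alpha$. The scheme gives $P_k^\alpha v^j-v^j\le Ck$. Convolve with a spatial mollifier $m$, divide by $k$, and let $k\to0$. This gives $L_\alpha(v*m)\le C$, with $C$ independent of $m$. The drift and jump terms are bounded below, because $v$ is bounded, Lipschitz and semiconvex. Hence $\operatorname{tr}(a_\alpha D^2(v*m))\le C$. Ellipticity and semiconvexity now give $|D^2v|\le C$. Finally, apply Lemma 2.1(iii). ∎

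## 3. Contact sets

Fix $0<\lambda\le\Lambda/d$. Let $\mathcal L$ be the class of constant-coefficient operators
$$L\phi(x)=\operatorname{tr}(aD^2\phi(x))+\int\delta\phi(x,y)\,\mu(dy),\qquad a\ge\lambda I,\quad\operatorname{tr}a+\int|y|^2d\mu\le\Lambda.$$
Put $\mathcal M^+\phi=\sup_{\mathcal L}L\phi$ and $\mathcal M^-\phi=\inf_{\mathcal L}L\phi$. The class $\mathcal L$ annihilates affine functions and is invariant under parabolic scaling. Also $\mathcal M^+|x|^2\le2\Lambda$. In §§3–4, constants depend only on $d,\lambda,\Lambda$ unless stated otherwise.

Let $\mathcal W[t_0,t_1]$ be the set of continuous $w$ on $[t_0,t_1]\times\mathbb R^d$ for which $D^2w$ and $w_t/\langle x\rangle^2$ are bounded. By interpolation, $Dw$ is continuous. Differential inequalities for such functions are meant a.e.

The *contact set* $A_M(w)$ is the closed set of points $z=(t,x)$ such that
$$w(t',x')\ge w(z)+Dw(z)\cdot(x'-x)-\tfrac M2|x'-x|^2-M(t'-t)$$
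for all $t'\in[t,t_1]$ and all $x'\in\mathbb R^d$. It increases with $M$.

At a.e. point of $A_M(w)$ we have $w_t\ge-M$, $D^2w\ge-MI$ and $\delta w(x,y)\ge-M|y|^2/2$. So if $w_t+\mathcal M^-w\le f$, then a.e. on $A_M(w)$
$$(w_t+M)+\lambda\operatorname{tr}(D^2w+MI)\le f+(\Lambda+1)M,\tag{3.1}$$
and both terms on the left are nonnegative. In particular
$$Gw\le C(M+|f|)\quad\text{a.e. on }A_M(w).\tag{3.2}$$

**Lemma 3.1.** *Let $M,\rho>0$ and $0\le W\in\mathcal W[t_0,t_1]$, with $W(t_0,x_0)=0$ and $W_t+\mathcal M^-W\le f$. Suppose that either $t_1-t_0>2\rho^2$, or $W(t_1,\cdot)>2M\rho^2$ on $\bar B_{3\rho}(x_0)$. Then*
$$\rho^{d+2}\le C\int_E(f/M+\Lambda+1)_+^q,\qquad E=A_M(W)\cap\{W\le2M\rho^2,\ |x-x_0|\le3\rho\}.$$

*Proof.* Extend $W$ constantly in time and mollify it to get $W_n\ge0$. Then $|W_n-W|\le o(1)\langle x\rangle^2$, and $DW_n\to DW$ locally uniformly. With (2.1), this shows that $f_n:=\partial_tW_n+\mathcal M^-W_n$ converges to $W_t+\mathcal M^-W$ in $L^q_{\rm loc}$.

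For $s\in[\rho^2,2\rho^2]$ and $y\in\bar B_\rho(x_0)$, put
$$P=M\big(s-\tfrac12|x-y|^2-(t-t_0)\big).$$
For $t\ge t_0$, the set $\{P\ge0\}$ lies in $\{t-t_0\le2\rho^2,\ |x-x_0|\le3\rho\}$. For large $n$, uniformly in $(s,y)$, we have $P>W_n$ at $(t_0,x_0)$ and $P<W_n$ at time $t_1$.

Take a latest point of the compact set $\{W_n\le P\}$. There $P$ touches $W_n$ from below, over the present and all later times. So this point belongs to the set $E_n$ defined like $E$ with $W_n$ in place of $W$, and at this point
$$y=x+\frac{DW_n}M,\qquad s=\frac{W_n}M+\frac{|DW_n|^2}{2M^2}+t-t_0.$$
These formulas define a smooth map $(t,x)\mapsto(s,y)$. Since $ds=(1+\partial_tW_n/M)\,dt+(DW_n/M)\cdot dy$, its Jacobian is
$$(1+\partial_tW_n/M)\det(I+D^2W_n/M).$$
By (3.1), this is at most $C(f_n/M+\Lambda+1)_+^q$ a.e. on $E_n$. The area formula gives the assertion for $W_n$, $f_n$ and $E_n$. Finally $\limsup E_n\subset E$, and the integrands converge in $L^1_{\rm loc}$, so we may pass to the limit. ∎

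**Lemma 3.2 (weighted maximum principle).** *Let $w\in\mathcal W[t_0,t_1]$ be bounded, with $w(t_1,\cdot)\ge0$ and $w_t+\mathcal M^-w\le f$. Suppose $\|f\|_{L^q([t_0,t_1]\times B_3(x))}\le\langle x\rangle^2$ for all $x$. Then $w\ge-C\langle x\rangle^2$, where $C$ depends also on $t_1-t_0$.*

*Proof.* The function $\Omega=e^{(2\Lambda+1)(t_1-t)}\langle x\rangle^2$ satisfies $\Omega_t+\mathcal M^+\Omega\le-\Omega$. Suppose $\Sigma=\sup(-w/\Omega)$ is positive. It is attained at some $(t^*,x^*)$ with $t^*<t_1$.

Put $W=w+\Sigma\Omega$ and $M=\Sigma\langle x^*\rangle^2/(20(\Lambda+3))$. For $|x-x^*|\le3$ we have $\Sigma\Omega\ge(\Lambda+3)M$. In that region, therefore, $W(t_1,\cdot)>2M$ and $W_t+\mathcal M^-W\le f-(\Lambda+1)M$. Lemma 3.1 on $[t^*,t_1]$ with $\rho=1$ gives $M\le C\langle x^*\rangle^2$. Hence $\Sigma\le C$. ∎

**Lemma 3.3 (growth).** *Let $K=(\frac14,\frac12)\times B_{1/2}$. There are $N_0,c_0>0$ with the following property. Let $t_1\ge1$ and $0\le W\in\mathcal W[0,t_1]$. Suppose that $\min_{\bar B_1}W(0,\cdot)\le1$, $W_t+\mathcal M^-W\le f$ and $\|f\|_{L^q((0,1)\times B_2)}\le1$. Then*
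$$|K\cap A_{N_0}(W)\cap\{W\le N_0\}|\ge c_0.$$

*Proof.* Put $\phi=2-7t-|x|^2$ and $\psi=e^{\nu t}\phi_+^2$. For $t\ge0$, the support of $\psi$ is a compact subset of $[0,\frac27]\times B_2$. Also $\psi(0,\cdot)\ge1$ on $\bar B_1$, and $\{\psi>0,\ t>\frac14\}\subset K$.

Where $\phi>0$, convexity of $s\mapsto s_+^2$ gives $\delta(\phi_+^2)\ge2\phi\,\delta\phi=-2\phi|y|^2$. If moreover $t\le\frac14$, then $|x|^2\ge\frac14-\phi$, and so
$$e^{-\nu t}(\psi_t+\mathcal M^-\psi)\ge\nu\phi^2-(14+4\Lambda)\phi+8\lambda|x|^2\ge\nu\phi^2-(14+4\Lambda+8\lambda)\phi+2\lambda.$$
Fix $\nu$ so large that the right side is at least $\lambda$. Then $\psi_t+\mathcal M^-\psi\ge\lambda-C1_K$ on $\{\psi>0\}$.

For $\beta\ge2$, put $m=-\min(W-\beta\psi)$, so that $m\ge\beta-1\ge\beta/2$. The function $U=W-\beta\psi+m$ is nonnegative and vanishes at a point with $t<\frac27$. Apply Lemma 3.1 to $U$ at that point, with $\rho=\frac12$ and $M=\beta\lambda/(\Lambda+1)<\beta$.

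On the resulting set $E$ we have $U\le M/2<m$, so $0\le W<\beta\psi$. In particular $\psi>0$ on $E$, and there
$$U_t+\mathcal M^-U\le f-(\Lambda+1)M+CM1_K.$$
The lemma gives $1\le CM^{-q}+C|E\cap K|$, with $C$ independent of $\beta$. Fix $\beta$ large to get $|E\cap K|\ge c_0$. Since $\psi$, $\psi_t$ and $D^2\psi$ are bounded, $E\subset A_{C\beta}(W)\cap\{W\le C\beta\}$. ∎

**Lemma 3.4 (most points are contact points).** *For each $\varepsilon>0$ there is $N_\varepsilon$ with the following property. Let $t_1\ge1$ and $w\in\mathcal W[-4,t_1]$. Suppose that $|w|\le\langle x\rangle^2$, $w_t+\mathcal M^-w\le f$ and $\|f\|_{L^q(D_0)}\le1$, where $D_0=(-4,1)\times B_6$. Then $|Q_1\setminus A_{N_\varepsilon}(w)|\le\varepsilon$.*

*Proof.* Write $A_M=A_M(w)$. Apply Lemma 3.3 to a fixed multiple of $w+\langle x\rangle^2$, starting at time $-4$. It shows that, for some constant $M_0$, the set $A_{M_0}$ meets $(-\frac{15}4,-\frac72)\times B_{1/2}$.

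Let $M\ge M_0$, and let $z=(t,x)\in Q_1\setminus A_M$ satisfy $\mathbf M(1_{D_0}|f|^q)(z)\le M^q$. The compact set
$$\Pi=\{(t',x'):-4\le t'\le t-|x'-x|^2\}$$
contains the point just found. Let $(t-r^2,x_1)$ be a latest point of $\Pi\cap A_M$. Then $0<r^2<5$ and $|x_1-x|\le r$.

Let $P$ be the paraboloid touching $w$ at that point. From time $t-r^2$ on, $w-P\ge0$ and
$$(w-P)_t+\mathcal M^-(w-P)\le f+(\Lambda+1)M.$$
Moreover $(t-r^2,t)\times B_{2r}(x)\subset D_0\cap Q_{2r}(z)$. So Lemma 3.3 applies to
$$(s,y)\mapsto\frac{(w-P)(t-r^2+r^2s,\ x+ry)}{CMr^2}.$$
For a constant $C_0>1$, it gives
$$|K_z\cap A_{C_0M}|\ge c_0r^{d+2},\qquad K_z=(t-\tfrac34r^2,t-\tfrac12r^2)\times B_{r/2}(x).$$
The set $K_z$ lies in $\Pi\cap D_0\cap Q_r(z)$. By the choice of $r$, it does not meet $A_M$. Vitali's covering lemma for the cylinders $Q_r(z)$ and the weak maximal inequality now yield
$$|Q_1\setminus A_M|\le C|D_0\cap(A_{C_0M}\setminus A_M)|+CM^{-q}.$$
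Sum this over $M=C_0^jM_0$, $j\ge0$. The sum of the right sides is bounded by a constant, and the left sides decrease in $j$. Hence $|Q_1\setminus A_{C_0^jM_0}|\le C/(j+1)$. ∎

## 4. Proof of Theorem B

A *model operator* is an operator
$$F\phi=\sup_\alpha(L_\alpha\phi-c_\alpha),\qquad L_\alpha\in\mathcal L,\quad c_\alpha\in\mathbb R,\quad\inf_\alpha c_\alpha=0.$$
It is convex and translation invariant, $F0=0$, and
$$\mathcal M^-(\phi-\phi')\le F\phi-F\phi'\le\mathcal M^+(\phi-\phi').$$
The class of equations $u_t+Fu=f$ is preserved by parabolic scaling, by multiplying $u$ by a positive constant, and by adding to $u$ an affine function of $x$.

**Lemma 4.1 ($C^{1,1}$ estimate).** *Let $v\in\mathcal W[-4,4]$ have bounded $v_t$. Suppose $v_t+Fv=0$ and $|v|\le\langle x\rangle^2$. Then $Gv\le C$ a.e. in $Q_1$.*

*Proof.* Fix $k\in[0,1]$ and $e\in\mathbb R^d$, not both zero. For $|t|\le3$, put
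$$w(t,x)=\frac{v(t,x)-\frac12v(t+k,x+e)-\frac12v(t+k,x-e)}{k+|e|^2}.$$
This function is bounded. Convexity of $F$ gives $w_t+\mathcal M^+w\ge0$. The definition of the contact set gives
$$w\le M\quad\text{on }A_M(v).\tag{4.1}$$

We claim that $\Sigma=\sup\,(3-|t|)w/\langle x\rangle^2$ is bounded above by a constant. If $\Sigma>0$, it is attained at some $z^*=(t^*,x^*)$. Put $m=w(z^*)$ and $r^2=\kappa(3-|t^*|)$, where $\kappa\le\frac1{12}$ will be fixed below. On $[t^*,t^*+r^2]\times\mathbb R^d$, the function
$$W=\frac{m\langle x\rangle^2}{(1-\kappa)\langle x^*\rangle^2}-w$$
satisfies
$$W\ge0,\qquad W(z^*)\le2\kappa m,\qquad W_t+\mathcal M^-W\le4\Lambda m.$$
Since $r^2\le3\kappa$, Lemma 3.3 applies to $W(t^*+r^2\cdot,x^*+r\,\cdot)/(C_1\kappa m)$, with $C_1$ independent of $\kappa$. It gives a subset of $Q_r(z^*)$ of measure at least $c_0r^{d+2}$ on which $W\le N_0C_1\kappa m$. On this subset
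$$w\ge m/4-N_0C_1\kappa m\ge m/8,$$
once $\kappa$ is fixed small enough.

Next apply Lemma 3.4, with $\varepsilon=c_0/2$ and $f=0$, to $v(t^*+r^2\cdot,x^*+r\,\cdot)/(2\langle x^*\rangle^2)$. This is allowed because $r^2\le\frac14$ and $\mathcal M^-\le F$. By (4.1), $w\le2N_\varepsilon\langle x^*\rangle^2/r^2$ on $Q_r(z^*)$ outside a set of measure at most $c_0r^{d+2}/2$.

Both bounds therefore hold at some point. Thus $m\le16N_\varepsilon\langle x^*\rangle^2/r^2$, that is, $\Sigma\le16N_\varepsilon/\kappa$. This proves the claim.

Taking $e=0$, and then $k=0$, gives $v_t\ge-C$ and $D^2v\ge-CI$ in $(-1,1)\times B_2$. Semiconvexity and the growth bound then give, on $Q_1$, that $|Dv|\le C$ and $\delta v(x,y)\ge-C|y|^2$ for all $y$. Consequently
$$0\ge v_t+\mathcal M^-v\ge v_t+\lambda\operatorname{tr}(D^2v+CI)-C'\quad\text{in }Q_1.$$
This gives the upper bounds on $v_t$ and $D^2v$. ∎

**Lemma 4.2.** *There is a constant $N\ge1$ such that for every $\varepsilon>0$ there is $\sigma\in(0,1)$ with the following property. Let $u\in C_c^\infty(\mathbb R^{1+d})$ and $f=u_t+Fu$. If*
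$$((Gu)^q)_{Q_R}\le1\quad\text{and}\quad(|f|^q)_{Q_R}\le\sigma^q\qquad\text{for all }R\ge1,$$
*then $|Q_1\cap\{Gu>N\}|\le\varepsilon$.*

*Proof.* By (2.2) there are affine functions $\ell_j(x)$ with $|u-\ell_j|\le C4^j$ on $Q_{2^j}$. Then $|\ell_{j+1}-\ell_j|\le C2^j(2^j+|x|)$. Summing gives $|u-\ell_1|\le C\langle x\rangle^2$ for $|t|\le4$.

By Lemma 2.2, let $v$ solve $v_t+Fv=0$ on $[-4,4]$ with $v(4,\cdot)=u(4,\cdot)$. Put $w=u-v$. Then $(\pm w)_t+\mathcal M^-(\pm w)\le|f|$, and
$$\|f\|_{L^q([-4,4]\times B_3(x))}\le C\sigma\langle x\rangle^{(d+2)/q}\le C\sigma\langle x\rangle^2.$$
Lemma 3.2 gives $|w|\le C\sigma\langle x\rangle^2$. Hence $|v-\ell_1|\le C\langle x\rangle^2$, and Lemma 4.1 gives $Gv\le C$ in $Q_1$.

By Lemma 3.4 applied to $w/(C\sigma)$, and by (3.2), we have $Gw\le C(\sigma N_{\varepsilon/2}+|f|)$ in $Q_1$ outside a set of measure at most $\varepsilon/2$. Also $|Q_1\cap\{|f|>1\}|\le C\sigma^q$. Choose $\sigma$ so that $\sigma N_{\varepsilon/2}\le1$ and $C\sigma^q\le\varepsilon/2$. The resulting bound on $Gu\le Gv+Gw$ does not depend on $\varepsilon$. ∎

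From now on constants may depend on $p$.

**Lemma 4.3.** *Let $p>q$ and $\varepsilon>0$. For $u\in C_b^\infty(\mathbb R^{1+d})$ and $f=u_t+Fu$,*
$$\|Gu\|_{L^p(Q_1)}\le\varepsilon\|Gu\|_{L^p(Q_4)}+C_\varepsilon\big(\|f\|_{L^p(Q_{24})}+\|u\|_\infty\big).$$

*Proof.* Take $\zeta\in C_c^\infty(Q_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_3$. Put $\tilde u=\zeta u$ and $\tilde f=\tilde u_t+F\tilde u$. From points of $Q_2$, only jumps with $|y|\ge1$ see the cutoff, so $|\tilde f-f|\le\Lambda\|u\|_\infty$ there. By (2.1) and interpolation,
$$\|\tilde f\|_{L^q}+\|G\tilde u\|_{L^q}\le C\big(\|Gu\|_{L^q(Q_4)}+\|u\|_\infty\big).\tag{4.2}$$

Given $\varepsilon_1>0$, take the corresponding $\sigma$ from Lemma 4.2, and put
$$\Phi=(G\tilde u)^q+\sigma^{-q}|\tilde f|^q,\qquad s_0^q=|Q_1|^{-1}\int_{\mathbb R^{1+d}}\Phi.$$
Let $s>s_0$, and let $z\in Q_1$ satisfy $Gu(z)>Ns$. The mean $(\Phi)_{Q_r(z)}$ exceeds $s^q$ for small $r$ and is below $s^q$ for $r\ge1$. So there is a largest $r<1$ at which it equals $s^q$. Lemma 4.2, rescaled to $Q_{5r}(z)$, gives
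$$|Q_{5r}(z)\cap\{G\tilde u>Ns\}|\le\varepsilon_1(5r)^{d+2}.$$
Moreover $Q_r(z)\subset Q_2$, and $\mathbf M(1_{Q_2}\Phi)\ge2^{-d-2}s^q$ on $Q_r(z)$. By Vitali's lemma,
$$|Q_1\cap\{Gu>Ns\}|\le C\varepsilon_1\big|\{\mathbf M(1_{Q_2}\Phi)\ge2^{-d-2}s^q\}\big|.$$
Multiply by $s^{p-1}$, integrate over $s>s_0$, and use the maximal theorem in $L^{p/q}$. We obtain
$$\int_{Q_1}(Gu)^p\le Cs_0^p+C\varepsilon_1\int_{Q_2}\big((Gu)^p+\sigma^{-p}|\tilde f|^p\big).$$
Fix $\varepsilon_1$ small and use (4.2) to bound $s_0$. Then
$$\|Gu\|_{L^p(Q_1)}\le\tfrac\varepsilon2\|Gu\|_{L^p(Q_2)}+C_\varepsilon\big(\|Gu\|_{L^q(Q_4)}+\|f\|_{L^p(Q_2)}+\|u\|_\infty\big).$$

It remains to remove the $L^q$ term. Let $\varepsilon_2>0$. By Lemma 3.4, rescaled to $Q_4$, and by (3.2),
$$Gu\le C_{\varepsilon_2}\big(\|u\|_\infty+\|f\|_{L^q(Q_{24})}\big)+C|f|$$
in $Q_4$ outside a set of measure at most $\varepsilon_2$. By Hölder's inequality, the $L^q$ norm of $Gu$ on the exceptional set is at most $\varepsilon_2^{1/q-1/p}\|Gu\|_{L^p(Q_4)}$. Choose $\varepsilon_2$ small. ∎

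*Proof of Theorem B.* Put $A=\|f\|_{L^p(D)}+\|u\|_\infty+1$. Let $Q_{25r}(z_0)\subset D$ with $r\le\frac1{25}$. For $\gamma\in\Gamma(D)$, define $L_r^\gamma\in\mathcal L$ by
$$L_r^\gamma\phi=\operatorname{tr}(aD^2\phi)+\int\delta\phi(x,y)\,(1-\xi(y/r))\,\mu(dy).$$
Then
$$|L^\gamma u-L_r^\gamma u|\le C\big(r^{-2}\|u\|_\infty+r^{-1}|Du|\big).$$
For a.e. $z$, the function $y\mapsto(1-\xi(y/r))\delta u(x,y)$ lies in $C_c^1(B_r)$, vanishes at $0$, and has gradient bounded by $C|y|\mathbf N_ru(z)$. Hence
$$|L_r^\gamma u-L_r^{\gamma'}u|\le C\,\mathsf d_r(\gamma,\gamma')\,\mathbf N_ru.$$

Freeze the equation at $z_0$ by taking the model operator
$$F\phi=\sup_{\gamma\in\Gamma(z_0)}(L_r^\gamma\phi-c)+\inf_{\Gamma(z_0)}c.$$
Since $\mathsf d_r\le\mathsf d_{24r}$, the hypotheses give, a.e. in $Q_{24r}(z_0)$,
$$|u_t+Fu|\le f+C\omega(24r)\mathbf N_ru+C\big(r^{-2}\|u\|_\infty+r^{-1}|Du|+1\big).$$
Lemma 4.3, rescaled to $Q_r(z_0)$, extends to $u$ by mollification. Combine it with (2.1) and the interpolation inequality
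$$r^{-1}\|Du\|_{L^p(Q_{24r}(z_0))}\le\varepsilon'\|D^2u\|_{L^p(Q_{24r}(z_0))}+C_{\varepsilon'}r^{-2}\|u\|_\infty.$$
Choose first the parameter in Lemma 4.3, and then $\varepsilon'$ and $r$, small. We find that for each $\varepsilon>0$ there is $r_\varepsilon>0$ such that
$$\|Gu\|_{L^p(Q_r(z_0))}\le\varepsilon\|Gu\|_{L^p(Q_{25r}(z_0))}+C_\varepsilon r^{-2}A\qquad(r\le r_\varepsilon).\tag{4.3}$$

Fix a cylinder $Q\subset D$ of radius at most $r_\varepsilon$, and put
$$\Sigma=\sup\{r^2\|Gu\|_{L^p(Q_r(z))}:Q_{2r}(z)\subset Q\}<\infty.$$
Cover such a $Q_r(z)$ by $n(d)$ cylinders $Q_{r/50}(z_i)$ with $z_i\in Q_r(z)$. Since $Q_r(z_i)\subset Q$, (4.3) gives $\Sigma\le4n(d)\varepsilon\Sigma+C_\varepsilon A$. With $\varepsilon=1/(8n(d))$ we get $\Sigma\le CA$. A finite covering of $D'$ completes the proof. ∎

## 5. Proof of Theorem A(a) and (b)

### 5.1 Existence

Let $h\in C_b$ and $B=\|h\|_\infty+T\sup|c|$.

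*A barrier at time $T$.* Let $u$ be a viscosity solution that is continuous up to time $T$, with $|u|\le B$. Suppose $|u(T,\cdot)-h(x_0)|<\varepsilon$ on $\bar B_\rho(x_0)$. Lemma 2.1(i) gives
$$|u(t,x)-h(x_0)|\le\varepsilon+2B\xi((x-x_0)/\rho)+C(T-t).\tag{5.1}$$
Here $C$ depends only on $d$, $B$, $\rho$, and the bounds for $\|\gamma\|$ and $|\inf c|$ on $[0,T]\times\bar B_\rho(x_0)$.

*Step 1: a localised equation.* Fix $R$. Let $\pi$ be the nearest-point projection of $\mathbb R^{1+d}$ onto $[0,T]\times\bar B_R$. It does not increase $\varrho$. Let $H^R$ be the Hamiltonian of $\Gamma\circ\pi$, and define
$$\Gamma_n(z)=\big\{(a,b,\mu,c+n\eta(e)):\ e\in\mathbb R^{1+d},\ (a,b,\mu,c)\in\Gamma(\pi(z+e))\big\}.$$
The Hamiltonian of $\Gamma_n$ is
$$H_n\psi(z)=\sup_{z'\in\mathbb R^{1+d}}\ \sup_{\gamma\in\Gamma(\pi z')}\big(L^\gamma\psi(z)-c-n\eta(z'-z)\big).$$
It has three properties.

- It has the form required in Lemma 2.2, with index $\alpha=(z',\gamma)$.
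- It satisfies the hypotheses of Theorem B with constants independent of $n$. To check (A3) and the bound on $|c-c'|$, match elements of $\Gamma_n(z)$ and $\Gamma_n(z')$ that have the same $e$.
- By (2.3), $H_n\psi\to H^R\psi$ locally uniformly for every test function $\psi$.

Choose $h_n\in C_b^\infty$ with $|h_n|\le\|h\|_\infty$ and $h_n\to h$ locally uniformly. Lemma 2.2 gives solutions $u_n$ for $H_n$ with terminal data $h_n$, bounded derivatives, and $|u_n|\le B$. By Theorem B they are bounded in $W^{1,2}_{p,\rm loc}(S)$ for every $p$.

A subsequence therefore converges locally uniformly in $S$ to some $V_R\in\bigcap_pW^{1,2}_{p,\rm loc}$. By Lemma 2.1, $V_R$ solves the equation for $H^R$ in the viscosity sense and a.e. By (5.1), it attains the terminal value $h$ continuously.

*Step 2: $R\to\infty$.* On any compact subset of $\bar S$, $\Gamma\circ\pi=\Gamma$ for large $R$. So Theorem B and (5.1) apply to $V_R$ with local constants independent of large $R$. The same compactness argument gives a limit $V$ with all the properties in (b), apart from uniqueness.

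### 5.2 Smooth approximate solutions

**Lemma 5.1.** *Let $D\subset S$ be compact. There are $V_n,w_n\in C_b^\infty(\bar S)$ such that $|V_n|\le\|V\|_\infty$, $V_n\to V$ locally uniformly on $(0,T]\times\mathbb R^d$, $\|w_n\|_\infty\to0$, and*
$$\partial_tw_n+L^\gamma w_n\le-|\partial_tV_n+HV_n|\quad\text{at every }z\in D,\text{ for all }\gamma\in\Gamma(z).\tag{5.2}$$

*Proof.* Extend $V$ by $h$ for $t>T$ and by $0$ for $t\le0$, and let $V_n$ be its mollifications. The residuals $f_n=\partial_tV_n+HV_n$ are continuous by (2.3), and they tend to $0$ in $L^q(D)$. Choose $g_n\in C_c^\infty(\mathbb R^{1+d})$ with $g_n>|f_n|$ on $D$ and $\|g_n\|_{L^q}\to0$.

Form $\mathcal L$ with the constants $\lambda,\Lambda$ of $D$. By Lemma 2.2, solve
$$\partial_tv_n+\mathcal M^+v_n+g_n=0,\qquad v_n(T,\cdot)=0.$$
Lemma 3.2, applied to all spatial translates of $\pm v_n$, gives $\|v_n\|_\infty\le C\|g_n\|_{L^q}\to0$. The operators in $\mathcal L$ commute with convolution. So a sufficiently fine mollification $\tilde v_n$ of $v_n$ satisfies
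$$\partial_t\tilde v_n+L\tilde v_n\le-|f_n|\quad\text{on }D,\text{ for all }L\in\mathcal L.$$

For $\gamma\in\Gamma(D)$, let $L'$ be the operator with matrix $a$ and measure $\mu|_{\bar B_1}+|b|\delta_{-b/|b|}$. The point mass is omitted if $b=0$. Then $L'\in\mathcal L$. The compensator of the point mass reproduces the drift, so $|L^\gamma\phi-L'\phi|\le2\Lambda\|\phi\|_\infty$. Therefore
$$w_n=\tilde v_n+2\Lambda\|\tilde v_n\|_\infty(T-t)$$
satisfies (5.2). ∎

### 5.3 Comparison

Let $u$ and $v$ be as in (a). By Hahn's insertion theorem there is $h\in C_b$ with $u(T,\cdot)\le h\le v(T,\cdot)$. Let $V$ be the solution from §5.1. We show that $u\le V\le v$.

Fix $z_0=(t_0,x_0)\in S$ and $\varepsilon\in(0,1)$. Take $\chi$ from (A4), and $R$ such that $\chi\ge1$ outside $B_R$. By semicontinuity there are $0<t_1<t_0<t_2<T$ such that
$$u\le V+\varepsilon\quad\text{and}\quad v\ge V-\varepsilon\qquad\text{on }[t_2,T]\times\bar B_R.$$
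Apply Lemma 5.1 with $D=[t_1,t_2]\times\bar B_R$. Put $B'=\|u\|_\infty+\|v\|_\infty+\|V\|_\infty+1$ and
$$\psi^\pm=V_n\pm\big(w_n+B'\chi+(B'+1)\varepsilon(T-t)+2\varepsilon\big).$$
For any smooth bounded $\phi,\phi'$ we have $H(\phi+\phi')\le H\phi+\sup_\gamma L^\gamma\phi'$ and $H(\phi-\phi')\ge H\phi-\sup_\gamma L^\gamma\phi'$. So (5.2) and (A4) give
$$\psi^+_t+H\psi^+\le-\varepsilon,\qquad\psi^-_t+H\psi^-\ge\varepsilon\qquad\text{on }D.$$
For large $n$, we also have $u\le\psi^+$ and $\psi^-\le v$ on $([t_1,T)\times\mathbb R^d)\setminus D$. Lemma 2.1(i) gives both inequalities at $z_0$. Letting $n\to\infty$ yields
$$u(z_0)-C\varepsilon\le V(z_0)\le v(z_0)+C\varepsilon,$$
with $C$ independent of $\varepsilon$. This proves (a), and with it the uniqueness in (b). ∎

## 6. The control problem

*Proof of Theorem A(c).* Fix $z_0=(t_0,x_0)\in S$ and $\varepsilon\in(0,1)$, and take $\chi$ and $R$ as in §5.3. For a control from $z_0$, let $\tau$ be the first time at which $|X|\ge R$. Itô's formula for $\chi$ gives $P(\tau\le T)\le(1+T)\varepsilon$.

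Before $\tau$ the characteristics are bounded. Hence $X_{T\wedge\tau}-X_{t_2\wedge\tau}\to0$ in probability as $t_2\uparrow T$, uniformly over controls. Fix $t_2$ close to $T$ and put $\tau'=\tau\wedge t_2$. Apply Lemma 5.1 with $D=[t_0,t_2]\times\bar B_R$. Since $V$ is uniformly continuous on $[t_0,T]\times\bar B_R$, we have for all large $n$
$$\Big|J-E\Big[(V_n\pm w_n)(\tau',X_{\tau'})-\int_{t_0}^{\tau'}c_s\,ds\Big]\Big|\le C\varepsilon.\tag{6.1}$$
This holds for all controls simultaneously, with $C$ independent of $\varepsilon$.

By (5.2), $(\partial_t+L^\gamma)(V_n+w_n)-c\le0$ on $D$ for all $\gamma\in\Gamma(z)$. Itô's formula and (6.1) give $J\le(V_n+w_n)(z_0)+C\varepsilon$. Hence $J\le V(z_0)$.

Now let $\Theta$ be sufficient. Continuity, compactness of $D$ and a partition of unity give $\theta\in\Theta$ with $L^\theta V_n-c^\theta\ge HV_n-\varepsilon$ on $D$. By (5.2),
$$(\partial_t+L^\theta)(V_n-w_n)-c^\theta\ge-\varepsilon\quad\text{on }D.$$
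For the corresponding control, Itô's formula and (6.1) give $J\ge(V_n-w_n)(z_0)-C\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Corollary C.* We use from [BN, Theorems 8.3 and 9.2] that $\tilde h$ is a supersolution, lower semicontinuous up to time $T$, with $\tilde h(T,\cdot)=h$. Her truncation $y/(1+|y|^2)$ changes $b$ only by a term bounded by $C\|\gamma\|$.

(i) Let $\theta$ be one of her selections. The singleton $\{\theta\}$ satisfies (A1)–(A4). Indeed, Dini's theorem gives local tightness and (SJ), setwise continuity of the measures gives (A2), and boundedness gives (A4).

A supersolution $v$ of (1.1) is also a supersolution of the linear equation for $\theta$. Apply Theorem A(a) and (c) to that equation, with horizon $s'$. For $0<s<s'\le T$ we get
$$v(s,x)\ge E^\theta_{s,x}\Big[\phi(X_{s'})-\int_s^{s'}c^\theta(r,X_r)\,dr\Big]$$
for every bounded continuous $\phi\le v(s',\cdot)$. By monotone convergence this also holds for $\phi=v(s',\cdot)$.

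Apply this inequality conditionally on each interval of a switching control. If $v(T,\cdot)\ge h$, it follows that $v$ dominates the payoff of that control. Thus $v\ge\tilde h$.

(ii) Theorem A(c) gives $\tilde h\le V$, and Theorem A(a) gives $V\le\tilde h$.

If $h$ is bounded and lower semicontinuous, choose uniformly bounded continuous $h_n\uparrow h$. Monotone convergence gives $\tilde h_n\uparrow\tilde h$. By the bounds in Theorem A(b), the convergence is locally uniform in $S$ and $\tilde h\in W^{1,2}_{p,\rm loc}(S)$. Lemma 2.1 shows that $\tilde h$ solves (1.1). ∎

## 7. The hypotheses

**Bounded characteristics imply (A4).** Assume (A1) and that $\|\gamma\|$ is globally bounded. Put $R_0=|x_0|+1$. Using local tightness, choose $R_k\ge4R_{k-1}$ so large that $\xi_k=\xi(\cdot/R_k)$ satisfies $L^\gamma\xi_k(x)\le2^{-k}$ whenever $|x|\le R_{k-1}$ and $\gamma\in\Gamma(t,x)$.

For $|x|\ge R_k$ we have $L^\gamma\xi_k(x)\le0$, because $\xi_k$ is maximal there. In between, $L^\gamma\xi_k\le C$. So $\chi=\frac1n\sum_{k=1}^n\xi_k$ satisfies $L^\gamma\chi\le(C+1)/n$, vanishes at $x_0$, and equals $1$ outside $B_{R_n}$. The same construction works when there are no jumps and $a,b$ grow at most linearly.

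**Ellipticity cannot be dropped.** Take $d=3$, $T=2$, and
$$\Gamma(t,x)=\{(\alpha I,b(x),0,0):0\le\alpha\le1\},\qquad b(x)=\min(|x|^{1/2},1)\frac x{|x|},\quad b(0)=0.$$
This correspondence is bounded and continuous, has compact convex values, and has nondegenerate selections of the kind used in [BN]. It satisfies (A1)–(A4) except for the bound $a\ge\lambda I$.

The function $u=1_{\{x=0\}}$ is a subsolution, as one sees by choosing $\alpha=0$. Put $\rho(t)=(t-1)_+^3/54$ and
$$v=\tfrac12(2-t)+\min\big(1,\rho(t)/|x|\big),$$
where the last term is $0$ when $\rho(t)=0$. Then $v$ is bounded and lower semicontinuous. We check that it is a supersolution.

The function $1/|x|$ is harmonic away from $0$. So at points with $r=|x|>0$ it suffices to have
$$\rho'\le r/2+\rho|b|/r.$$
For $r\ge1$ this holds because $\rho'\le\frac1{18}$. For $r\le1$,
$$\rho r^{-1/2}+r/2\ge(\rho r^{-1/2})^{2/3}(r/2)^{1/3}=\rho'.$$

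Near $(t,0)$ with $t\ne1$, $v$ equals $\frac12(2-t)$ plus a constant, which is a supersolution. At $(1,0)$, a test function $\psi$ touching $v$ from below has $D\psi=0$ and $D^2\psi\le0$. Evaluating along $|x|=t-1\downarrow0$ gives $\psi_t\le-\frac12$. So $v$ is a supersolution everywhere.

Finally, $u(2,\cdot)\le v(2,\cdot)$, but $u(1,0)=1>\frac12=v(1,0)$. Thus comparison does not hold in the full generality of [BN].
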